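\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Beavers--Joseph condition for arbitrary friction]{Fluids coupled to porous media: the Beavers--Joseph condition for arbitrary friction coefficients}
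\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article studies the Navier--Stokes--Darcy system with the Beavers--Joseph or the Beavers--Joseph--Saffman interface condition. The system is shown to be locally strongly well-posed in the critical spaces $\rB^{3/q-1}_{q,r}$ for all $1<q<\infty$, $1\le r<\infty$ and all friction coefficients. If the conductivity lies below a threshold which is independent of the friction coefficient, then small data lead to global, exponentially decaying solutions. For the Beavers--Joseph condition some restriction is necessary: for every choice of the parameters there is a smooth geometry in which the state of rest is unstable, and one in which the stationary Stokes--Darcy problem is not uniquely solvable.
\end{abstract}

\maketitle

\section{Introduction}

A viscous fluid flowing along a saturated porous body is commonly modelled by the Navier--Stokes equations for its velocity $u$ and pressure $\pi$, together with Darcy's law $u_p=-k\nabla p$ for the filtration velocity and the pressure in the body. On the interface $\Gamma$ one prescribes conservation of mass, balance of normal forces and a law for the shear stress. The law of Beavers and Joseph \cite{BJ} is
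\[
 -(\sigma(u,\pi)n)_\tau=\beta\,(u-u_p)_\tau,\qquad \beta=\alpha k^{-1/2},
\]
where $\sigma$ is the stress tensor, $\alpha$ is a friction coefficient and the index $\tau$ marks tangential parts. Saffman's simplification \cite{Saf} omits $u_p$. The omitted term is of the same differential order as the stress, and its contribution to the energy balance has no sign.

In the weak setting, Cao, Gunzburger, Hua and Wang \cite{CGHW} solved the stationary Stokes--Darcy problem with the Beavers--Joseph condition for small $\alpha$. They also solved the linear evolution problem for isotropic media, by giving the Darcy equation a large weight. The stationary problem is studied further by Hou and Qin \cite{HQ}, the two laws are compared for small Darcy number by Cao and Wang \cite{CW}, and modified laws are analyzed in \cite{Ang,EDR}.

The strong theory is due to Binz, Hieber and Roy \cite{BHR}, whose work is the starting point of this article. For Saffman's law they prove local well-posedness, and global well-posedness for small data, in $\rB^{3/q-1}_{q,r}$ with $1<q<3$ and $2/r+3/q\le3$ \cite[Theorem 4.1]{BHR}. For the Beavers--Joseph law their result requires $q=r=2$ and small $\beta$ \cite[Theorem 5.1]{BHR}, and they leave open whether the linearization generates an analytic semigroup for $q\neq2$. Their later work on poro-viscoelastic media also uses Saffman's law and reaches critical spaces only for $q<3$, see \cite[Remark 4.3]{BHR2}.

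Our purpose is to decide which of these restrictions are needed. For the local theory none is. We prove generation and maximal regularity for all $q$ and $\beta$, and \emph{strong well-posedness in $\rB^{3/q-1}_{q,r}$ for all $1<q<\infty$ and $1\le r<\infty$}. This includes spaces of negative order, and enlarges the known range for Saffman's law as well.

One would then like to have the global result for all parameters and all geometries. \emph{This is false.} The global statement of \cite{BHR} turns out to be equivalent to the negativity of the spectral bound of the linearization, and for arbitrary $\mu,k,\beta>0$ we construct a geometry with a positive eigenvalue. On the other hand, in each fixed geometry the spectral bound is negative \emph{for all $\beta$ simultaneously} as soon as $k$ is small. This is the case of physical interest, since in applications $k$ is small whereas $\alpha$ is of order one.

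Let us comment on the methods. The principal part of the coupling is triangular. We use this by transferring the weighting idea of \cite{CGHW} to the $\mathcal R$-bounds of Shibata \cite{Shi}. The nonlinear problem is treated by the iteration of Kato \cite{Kato} and Cannone \cite{Can}, with an additional boundary term because $u\cdot n\ne0$ on $\Gamma$. Forces are handled in the time-weighted setting of Pr\"uss, Simonett and Wilke \cite{PSW}. Stability for small $k$ rests on a cancellation: to leading order, a stationary Stokes flow with normal boundary values exerts no shear stress. Instability comes from a corrugated porous layer on which the Beavers--Joseph term acts as a negative drag. By the Stokes paradox, the competing viscous drag can be made arbitrarily small.

\section{Description of the model: a family of interface conditions}

A \emph{configuration} is a pair of disjoint bounded domains $\Omega_p,\Omega_f\subset\R^3$ of class $\rC^\infty$ with $\partial\Omega_p=\Gamma\cup\Gamma_1$ and $\partial\Omega_f=\Gamma\cup\Gamma_2$, where $\Gamma,\Gamma_1,\Gamma_2$ are nonempty, pairwise disjoint closed surfaces. We write $n$ for the outer unit normal of $\Omega_f$ and $\nabla_\Gamma$ for the surface gradient. The stress is $\sigma(u,\pi)=2\mu D(u)-\pi\mathbb I$, where $D(u)$ is the symmetric gradient. Given $\mu,k>0$, we consider
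\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
 \partial_tp-k\Delta p&=f_p&&\text{in }(0,T)\times\Omega_p,\\
 \partial_tu+u\cdot\nabla u-\D\sigma(u,\pi)=f_f,\quad \D u&=0&&\text{in }(0,T)\times\Omega_f,\\
 p|_{\Gamma_1}=0,\quad u|_{\Gamma_2}=0,\quad (p,u)(0)&=(p_0,u_0),
\end{aligned}\right.
\end{equation}
subject to
\begin{equation}\label{eq:int}
 k\partial_np=-u\cdot n,\qquad \sigma(u,\pi)n=-pn-\beta u_\tau-\gamma\nabla_\Gamma p\qquad\text{on }(0,T)\times\Gamma .
\end{equation}
Here $\beta\ge0$ and $\gamma\in\R$ are arbitrary. The \emph{Beavers--Joseph--Saffman condition} is the case $\gamma=0$, and the \emph{Beavers--Joseph condition} is the case $\gamma=\beta k$. Formula (2.5) of \cite{BHR} corresponds to $\gamma=-\beta k$; all our results cover both signs. We abbreviate $v=(p,u)$, $v_0=(p_0,u_0)$ and $f=(f_p,f_f)$.

\section{Preliminaries: function spaces and the decoupled problems}

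\subsection{Function spaces}
Let $1<q<\infty$. A subscript $\Gamma$, $\Gamma_1$ or $\Gamma_2$ on a Sobolev space indicates vanishing trace on that surface. Since fluid may cross $\Gamma$, the appropriate Helmholtz projection is $\cP b=b-\nabla\vartheta$, where $\vartheta\in\rH^{1,q}_\Gamma(\Omega_f)$ satisfies $\int(b-\nabla\vartheta)\cdot\nabla\psi=0$ for all $\psi\in\rH^{1,q'}_\Gamma(\Omega_f)$. It is symmetric and, by elliptic regularity, bounded on $\rH^{j,q}(\Omega_f)$ for $j=0,1,2$. Its range in $\rL^q$ is
\[
 \rL^q_\sigma(\Omega_f)=\{u\in\rL^q(\Omega_f):\D u=0,\ u\cdot n=0\text{ on }\Gamma_2\}.
\]
We put
\[
 X_q=\rL^q(\Omega_p)\times\rL^q_\sigma(\Omega_f),\qquad
 Y_q=\rH^{2,q}_{\Gamma_1}(\Omega_p)\times\big(\rH^{2,q}_{\Gamma_2}(\Omega_f)\cap\rL^q_\sigma(\Omega_f)\big).
\]
For $0<s<2$ and $1\le r\le\infty$ let $\rB^s_{q,r,\Gamma_j}=(\rL^q,\rH^{2,q}_{\Gamma_j})_{s/2,r}$. This is $\rB^s_{q,r}$ if $s<1/q$, and the subspace with zero trace on $\Gamma_j$ if $s>1/q$. For $q=r=2$ and $s=1/2$ it is the Lions--Magenes space; see \cite{Gui,Tri}. Define
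\[
 \X^s_{q,r}=\begin{cases}
 \rB^s_{q,r,\Gamma_1}(\Omega_p)\times\big(\rB^s_{q,r,\Gamma_2}(\Omega_f)\cap\rL^q_\sigma(\Omega_f)\big),&0<s<1+\frac1q,\\[2pt]
 \rB^s_{q,r}(\Omega_p)\times\cP\,\rB^s_{q,r}(\Omega_f),&-1+\frac1q<s<\frac1q .
 \end{cases}
\]
In the second range $\cP$ is bounded on $\rB^s_{q,r}$ by duality and interpolation, and the two definitions agree on the overlap. The critical order $s=3/q-1$ is admissible for every $q\in(1,\infty)$.

We use the classical $\rH^{2,q}\times\rH^{1,q}$ estimate for the stationary Stokes problem with Dirichlet data and prescribed divergence \cite[Section IV.6]{Gal} without further comment. The next proof adapts a projection argument known from the no-slip case, cf.\ \cite{Gig}.

\begin{lemma}\label{lem:Y}
For $0<s<1+1/q$ and $1\le r\le\infty$ we have $(X_q,Y_q)_{s/2,r}=\X^s_{q,r}$.
\end{lemma}

\begin{proof}
For $c\in\rH^{2,q}(\Omega_f)$ with $c\cdot n=0$ on $\partial\Omega_f$, let $z=Rc$ solve $-\Delta z+\nabla\varpi=0$, $\D z=\D c$, $z|_{\partial\Omega_f}=0$. Then $\|Rc\|_{\rH^{2,q}}\le C\|c\|_{\rH^{2,q}}$. If $\pi_g$ is the pressure of the no-slip Stokes problem with force $g\in\rL^{q'}$, then $\int Rc\cdot g=\int c\cdot\nabla\pi_g$. Hence $R$ extends boundedly to $\rL^q$, and $I-R$ maps into $\rL^q_\sigma$. Let $\zeta$ be smooth, equal to $1$ near $\Gamma_2$ and to $0$ near $\Gamma$. Then $\cP+(I-R)\zeta(I-\cP)$ is a projection of $\rL^q$ onto $\rL^q_\sigma$ which is also bounded on $\rH^{2,q}_{\Gamma_2}$. The assertion follows by interpolation of complemented subspaces \cite[1.17.1]{Tri}.
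\end{proof}

\subsection{The decoupled resolvent problems}
Fix $\varepsilon\in(0,\pi/2)$ and let $\Sigma_\Lambda=\{|\lambda|\ge\Lambda,\ |\arg\lambda|\le\pi-\varepsilon\}$. For finite sequences $(\lambda_j)\subset\Sigma_\Lambda$ and $h=(h_j)$ set
\[
 [h]_i=\sum_{l=0}^i\Big\|\Big(\sum_j|\lambda_j|^{i-l}|\nabla^lh_j|^2\Big)^{1/2}\Big\|_{\rL^q},\qquad i=0,1,2.
\]
The following known result expresses the $\mathcal R$-boundedness of the solution operators in terms of these square functions.

\begin{proposition}\label{prop:known}
There are $\Lambda,C\ge1$ such that, for $\lambda\in\Sigma_\Lambda$, $f\in X_q$ and $h=(h_p,h_f)\in\rH^{1,q}(\Omega_p)\times\rH^{1,q}(\Omega_f)^3$, the problems
\begin{equation}\label{eq:dec}
 \lambda p-k\Delta p=f_p,\quad k\partial_np|_\Gamma=h_p;\qquad
 \lambda u-\D\sigma(u,\pi)=f_f,\quad\sigma(u,\pi)n|_\Gamma=h_f
\end{equation}
have a unique solution $(p,u)\in Y_q$, $\pi\in\rH^{1,q}(\Omega_f)$. For finite sequences of parameters and data,
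\[
 [p]_2\le C([f_p]_0+[h_p]_1),\qquad [u]_2\le C([f_f]_0+[h_f]_1).
\]
\end{proposition}

The Stokes part is due to Shibata \cite{Shi} and is restated in \cite[Section 1]{Shi2}. For the Laplacian, see \cite{PSZ} for inhomogeneous Neumann data and \cite[Theorem 8.2]{DHP} for homogeneous boundary conditions. These two results are combined by a cut-off, since $\Gamma\cap\Gamma_1=\emptyset$.

\subsection{The evolution equation}
Define the operator $\A$ in $X_q$ by
\begin{align*}
 \A(p,u)&=(k\Delta p,\ \mu\Delta u-\nabla\pi),\\
 D(\A)&=\{(p,u)\in Y_q:\ k\partial_np=-u\cdot n,\ \ 2\mu(D(u)n)_\tau=-\beta u_\tau-\gamma\nabla_\Gamma p\ \text{ on }\Gamma\}.
\end{align*}
Here $\pi\in\rH^{1,q}(\Omega_f)$ is determined by $\mu\Delta u-\nabla\pi\in\rL^q_\sigma$ and $\pi=p+2\mu\, n\cdot D(u)n$ on $\Gamma$. The range of $I-\cP$ consists of gradients of functions vanishing on $\Gamma$, which may be absorbed into the pressure without affecting \eqref{eq:int}. Thus \eqref{eq:sys}--\eqref{eq:int} is equivalent to
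\begin{equation}\label{eq:acp}
 v'-\A v=F(v,v)+f,\quad v(0)=v_0,\qquad F(v,\tilde v)=\big(0,-\cP(u\cdot\nabla\tilde u)\big).
\end{equation}
We write $s(\A)$ for the spectral bound. It is independent of $q$ by Proposition \ref{prop:gen}.

\section{Main results on strong well-posedness}

In this section the configuration and the parameters $\mu,k>0$, $\beta\ge0$, $\gamma\in\R$ are arbitrary. Given $q$, define $\ell$ and $m$ by
\[
 \frac1\ell=\frac1{2q}+\frac16,\quad\frac1m=\frac1{2q}-\frac16\quad\text{if }q<3,\qquad\qquad\ell=m=2q\quad\text{if }q\ge3 .
\]
Then $1/\ell+1/m=1/q$, $m>3$, $\ell>3/2$ and $\rH^{1,\ell}\hookrightarrow\rL^m$. We set
\[
 N_v(t)=t^{\frac12-\frac3{2m}}\|v(t)\|_{\rL^m}+t^{1-\frac3{2\ell}}\|v(t)\|_{\rH^{1,\ell}} .
\]

\begin{theorem}[Strong well-posedness in the critical scale]\label{thm:A}
Let $1<q<\infty$, $1\le r<\infty$, $v_0\in\X^{3/q-1}_{q,r}$ and $f=0$.
\begin{enumerate}[(i)]
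\item There is $T>0$ such that \eqref{eq:sys}--\eqref{eq:int} has a unique solution with $\lim_{t\to0}N_v(t)=0$ and
\[
 v\in\rC\big([0,T];\X^{3/q-1}_{q,r}\big)\cap\rH^{1,\rho}(\delta,T;X_q)\cap\rL^\rho(\delta,T;D(\A))\quad\text{for all }0<\delta<T,\ 1<\rho<\infty .
\]
In particular, \eqref{eq:int} holds in the sense of traces.
\item If $s(\A)<\omega<0$, there are $\varepsilon_0,C>0$ such that for $\|v_0\|_{\X^{3/q-1}_{q,\infty}}<\varepsilon_0$ the solution is global and
\[
 \|v(t)\|_{\X^{3/q-1}_{q,r}}\le Ce^{\omega t}\|v_0\|_{\X^{3/q-1}_{q,r}},\qquad t\ge0 .
\]
\end{enumerate}
\end{theorem}

For the exponents considered in \cite{BHR} we also admit forces and obtain the solution class used there. Let $\rL^r_\eta$ be the space of functions $v$ with $t^{1-\eta}v\in\rL^r$, and put
\[
 \E_0(T)=\rL^r_\eta(0,T;X_q),\qquad\E_1(T)=\rH^{1,r}_\eta(0,T;X_q)\cap\rL^r_\eta(0,T;D(\A)),\qquad\eta=\frac3{2q}-\frac12+\frac1r .
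\]

\begin{theorem}[Forces, and a criterion for the global result]\label{thm:B}
Let $1<q<3$ and $1<r<\infty$ with $2/r+3/q\le3$.
\begin{enumerate}[(i)]
\item For $v_0\in\X^{3/q-1}_{q,r}$ and $f\in\E_0(\infty)$ there is $T>0$ such that \eqref{eq:sys}--\eqref{eq:int} has a unique solution $v\in\E_1(T)\hookrightarrow\rC([0,T];\X^{3/q-1}_{q,r})$.
\item The following statement holds if and only if $s(\A)<0$:
\begin{itemize}
\item[(G)] for all sufficiently small $(v_0,f)\in\X^{3/q-1}_{q,r}\times\E_0(\infty)$ the solution is global and lies in $\E_1(\infty)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\section{Main results on stability for the Beavers--Joseph condition}

It remains to determine the sign of $s(\A)$. Part (a) below is the familiar energy argument, cf.\ \cite{CGHW,BHR}. The point of part (b) is that $k_0$ does not depend on $\beta$.

\begin{theorem}[Stability]\label{thm:C}
Fix a configuration.
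\begin{enumerate}[(a)]
\item There is $c_0>0$ such that $s(\A)<0$ whenever $\gamma^2\le c_0\mu k$.
\item For each $\mu>0$ there is $k_0>0$ such that $s(\A)<0$ for all $k\le k_0$, all $\beta\ge0$ and all $|\gamma|\le\beta k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Instability]\label{thm:D}
Let $\mu,k>0$, $\beta\ge0$ and $\gamma\ne0$ be arbitrary. There is a configuration for which $\A$ has a positive eigenvalue, and there is one for which $0$ is an eigenvalue. In both, $\Gamma_1$, $\Gamma$, $\Gamma_2$ are nested tori and the fluid surrounds the porous medium.
\end{theorem}

Together with Theorems \ref{thm:A} and \ref{thm:B}, these results give the following.

\begin{cor}
The global assertions of Theorems \ref{thm:A} and \ref{thm:B} hold for Saffman's law without restriction. For the Beavers--Joseph law they hold for every $\beta$ if $k\le k_0$, and also if $\beta^2k\le c_0\mu$. For given $\mu,k,\beta,\gamma$, statement {\rm(G)} holds in all configurations if and only if $\gamma=0$.
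\end{cor}

\begin{remark}
This contains Theorems 4.1 and 5.1 of \cite{BHR}, whose global parts we read with small forces. The configurations in Theorem \ref{thm:D} depend on the parameters, as they must by Theorem \ref{thm:C}. Failure of (G) means that some arbitrarily small data have no solution in $\E_1(\infty)$. We make no claim of blow-up in finite time.
\end{remark}

\section{The linearized system}

\subsection{Generation and maximal regularity}
For $v=(p,u)$ and $\tilde v=(\psi,w)$ consider the bilinear form
\[
 \mathfrak a(v,\tilde v)=k\int_{\Omega_p}\nabla p\cdot\nabla\psi+2\mu\int_{\Omega_f}D(u):D(w)+\int_\Gamma\big(p\,w\cdot n-\psi\,u\cdot n+(\beta u_\tau+\gamma\nabla_\Gamma p)\cdot w_\tau\big).
\]
It is bounded on $\rH^1_{\Gamma_1}(\Omega_p)\times V$, where $V=\rH^1_{\Gamma_2}(\Omega_f)\cap\rL^2_\sigma(\Omega_f)$, because $\nabla_\Gamma$ maps $\rH^{1/2}(\Gamma)$ to $\rH^{-1/2}(\Gamma)$. Let $\A^\sharp$ be defined like $\A$, but with the interface conditions
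\begin{equation}\label{eq:adj}
 k\partial_np=u\cdot n-\gamma\D_\Gamma u_\tau,\qquad\sigma(u,\pi)n=pn-\beta u_\tau .
\end{equation}
Integration by parts gives $\mathfrak a(v,\tilde v)=-\langle\A v,\tilde v\rangle$ for $v\in D(\A)$, and $\mathfrak a(v,\tilde v)=-\langle v,\A^\sharp\tilde v\rangle$ for $\tilde v\in D(\A^\sharp)$.

\begin{proposition}\label{prop:gen}
For $1<q<\infty$ and all parameters, $\A$ generates a compact analytic semigroup of angle $\pi/2$ on $X_q$. Its spectrum consists of eigenvalues and does not depend on $q$. For $\omega>s(\A)$ and $1<r<\infty$, the operator $\A-\omega$ has maximal $\rL^r$-regularity on $\R_+$. The same holds for $\A^\sharp$, and $\A^\sharp$ in $X_{q'}$ is the dual of $\A$ in $X_q$.
\end{proposition}

\begin{proof}
Both \eqref{eq:int} and \eqref{eq:adj} have the form
\[
 (k\partial_np,\ \sigma n)=\Phi v=(\Phi_{12}u,\ \Phi_{21}p+\Phi_{22}u).
\]
We realize each $\Phi_{ij}$ as a Sobolev extension operator followed by a differential operator with smooth coefficients, so that $\Phi v$ is an admissible datum in \eqref{eq:dec}. A term of order one satisfies $[\Phi_{ij}\,\cdot\,]_1\le C[\,\cdot\,]_2$, and a term of order zero satisfies $[\Phi_{ij}\,\cdot\,]_1\le C\Lambda^{-1/2}[\,\cdot\,]_2$. Here we use that bounded operators preserve square function estimates, by Khintchine's inequality.

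For $\A$, only $\Phi_{21}$ has order one. Hence the solution $(\hat p,\hat u)$ of \eqref{eq:dec} with $f=0$ and boundary data $\Phi v$ satisfies
\[
 [\hat p]_2\le C\Lambda^{-1/2}[u]_2,\qquad[\hat u]_2\le C[p]_2+C\Lambda^{-1/2}[u]_2 .
\]
For large $\Lambda$, the map $v\mapsto\hat v$ therefore has norm at most $1/2$ with respect to $2C[p]_2+[u]_2$. For $\A^\sharp$, only $\Phi_{12}$ has order one, and we put the weight on $u$ instead. By the Neumann series, the coupled problem, that is \eqref{eq:dec} with $h+\Phi v$ in place of $h$, is uniquely solvable for $\lambda\in\Sigma_\Lambda$, and
\begin{equation}\label{eq:res}
 [v]_2\le C([f]_0+[h]_1).
\end{equation}

Taking $h=0$, we see that $\{\lambda(\lambda-\A)^{-1}:\lambda\in\Sigma_\Lambda\}$ is $\mathcal R$-bounded and that the graph norm is equivalent to the $\rH^{2,q}$-norm. As $X_q$ is reflexive and $\varepsilon$ is arbitrary, $\A$ is densely defined and generates an analytic semigroup of angle $\pi/2$. The resolvents are compact and consistent in $q$. By Sobolev embedding, eigenfunctions thus belong to every $X_q$. Holomorphic families are $\mathcal R$-bounded on compact sets, so Weis' theorem \cite{Wei} gives maximal regularity for each $\omega>s(\A)$. Finally, the dual of $\A$ extends $\A^\sharp$, and the two operators have a common resolvent point.
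\end{proof}

From now on $S(t)=e^{t(\A-\omega)}$ with some $\omega>s(\A)$. Analyticity and the Gagliardo--Nirenberg inequality give, for all $t>0$,
\begin{equation}\label{eq:smooth}
 t^{\frac3{2\ell}}\|S(t)g\|_{\rL^m}+t^{\frac12+\frac3{2m}}\|S(t)g\|_{\rH^{1,\ell}}+\sum_{j=0}^2t^{\frac j2}\|S(t)g\|_{\rH^{j,q}}\le C\|g\|_{X_q}.
\end{equation}
The same bounds hold for $\A^\sharp$. We shall often use the trace inequality
\begin{equation}\label{eq:trace}
 \|w\|_{\rL^q(\Gamma)}\le C\|w\|_{\rL^q}^{1-1/q}\|w\|_{\rH^{1,q}}^{1/q}.
\end{equation}

\subsection{Interpolation spaces}
Let $X_q^{-1}$ be the extrapolation space of $\A$, that is, the dual of the domain of $\A^\sharp$ in $X_{q'}$; see \cite[Chapter V]{Ama}.

\begin{proposition}\label{prop:int}
For $-1+1/q<s<1+1/q$ and $1\le r\le\infty$ we have $(X_q^{-1},D(\A))_{(s+2)/4,r}=\X^s_{q,r}$ and
\begin{equation}\label{eq:norm}
 \|v\|_{\X^s_{q,r}}\simeq\big\|t^{1-s/2}(\A-\omega)S(t)v\big\|_{\rL^r(\R_+,dt/t;X_q)} .
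\end{equation}
For $s>0$ this space equals $(X_q,D(\A))_{s/2,r}$.
\end{proposition}

\begin{proof}
The last assertion is the reiteration theorem, and \eqref{eq:norm} is the semigroup description of real interpolation spaces \cite[1.14.5]{Tri}. It remains to identify the spaces.

Let $\theta_0=\frac12+\frac1{2q}$, $v\in Y_q$ and $M=\|v\|_{\rL^q}^{1-\theta_0}\|v\|_{\rH^{2,q}}^{\theta_0}$. With $n$ smoothly extended, the defect $b=(k\partial_np,2\mu D(u)n)-\Phi v$ satisfies $\|b\|_{\rH^{j,q}}\le C\|v\|_{\rH^{j+1,q}}$ for $j=0,1$. For large $\lambda>0$ put $h=\chi(\lambda^{1/2}\operatorname{dist}(\cdot,\Gamma))\,b$, where $\chi\in\rC_c^\infty(\R)$ equals $1$ near $0$. Applying \eqref{eq:trace} on the surfaces parallel to $\Gamma$, we find
\[
 \lambda^{1/2}\|h\|_{\rL^q}+\|\nabla h\|_{\rL^q}\le C\big(\lambda^{1-\theta_0}M+\|v\|_{\rH^{2,q}}\big).
\]
Let $w$ solve the coupled problem with $f=0$ and this $h$. Then $v-w\in D(\A)$, and \eqref{eq:res} bounds the $K$-functional by
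\[
 K(\lambda^{-1},v;X_q,D(\A))\le C\big(\lambda^{-\theta_0}M+\lambda^{-1}\|v\|_{\rH^{2,q}}\big).
\]
Moreover $K\le\|v\|_{\rL^q}$ and $\min\{\|v\|_{\rL^q},\lambda^{-1}\|v\|_{\rH^{2,q}}\}\le\lambda^{-\theta_0}M$. So the norm of $v$ in $(X_q,D(\A))_{\theta_0,\infty}$ is at most $CM$. As $D(\A)\subset Y_q$, this space also embeds into $(X_q,Y_q)_{\theta_0,\infty}$. It is therefore of class $\theta_0$ between $X_q$ and $Y_q$. Reiteration and Lemma \ref{lem:Y} prove the claim for $0<s<2\theta_0$.

The same argument applies to $\A^\sharp$ in $X_{q'}$. By duality and the symmetry of $\cP$ we obtain the claim for $-1/q'<s<0$ and $r=2$. Reiteration between a negative and a small positive order gives the remaining cases.
\end{proof}

\subsection{Stability for small conductivity}
Here $q=2$ and functions are complex valued. We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the inner product and norm of $\rL^2$, with an index $\Gamma$ on the interface, and by $|g|_s$ the norm of $\rH^s(\Gamma)$. Constants depend only on $\mu$ and the configuration.

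\begin{lemma}\label{lem:shear}
Let $\re\lambda\ge0$ and $g\in\rH^{3/2}(\Gamma)$ with $\int_\Gamma g=0$. The solution $W\in V\cap\rH^2$ of $\lambda W-\D\sigma(W,\Pi)=0$, $W|_\Gamma=gn$ satisfies
\[
 \|(D(W)n)_\tau\|_\Gamma\le C\big(|g|_{1/2}+|\lambda|^{3/4}|g|_{-1/2}\big).
\]
\end{lemma}

\begin{proof}
By density we may take $g$ smooth. Let $W_0$ be the solution for $\lambda=0$. Let $H$ be harmonic in $\Omega_f$ with $H=g$ on $\Gamma$ and $H=0$ on $\Gamma_2$. Fix a smooth function $d$ which vanishes near $\Gamma_2$ and satisfies $d=0$, $\nabla d=n$ on $\Gamma$. Imitating the classical half-space solution, put $U=H\nabla d-d\nabla H$. Then $U=W_0$ on $\partial\Omega_f$, and
\begin{gather*}
 \D U=H\Delta d,\qquad D(U)=H\nabla^2d-d\,\nabla^2H,\\
 \Delta U+2\nabla(\nabla d\cdot\nabla H)=4(\nabla^2d)\nabla H+H\nabla\Delta d-(\Delta d)\nabla H .
\end{gather*}
Stokes regularity yields $\|W_0-U\|_{\rH^2}\le C\|H\|_{\rH^1}\le C|g|_{1/2}$. Since $D(U)=g\nabla^2d$ on $\Gamma$, it follows that $\|D(W_0)\|_\Gamma\le C|g|_{1/2}$.

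If $(w,\varpi)$ solves the no-slip Stokes problem with force $W_0$ and $\int\varpi=0$, then $\|W_0\|^2=-(gn,\sigma(w,\varpi)n)_\Gamma$. Hence $\|W_0\|\le C|g|_{-1/2}$. The difference $W_1=W-W_0$ solves the no-slip resolvent problem with force $-\lambda W_0$, so
\[
 |\lambda|^{1/2}\|W_1\|_{\rH^1}+\|W_1\|_{\rH^2}\le C|\lambda|\,\|W_0\|.
\]
Now \eqref{eq:trace} gives $\|\nabla W_1\|_\Gamma\le C|\lambda|^{3/4}|g|_{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\A(p,u)=\lambda(p,u)$ with $\re\lambda\ge0$. By Proposition \ref{prop:gen} it suffices to show that $(p,u)=0$.

(a) Test with $(p,u)$ and take real parts. The inequalities of Korn and Poincar\'e give
\[
 k\|\nabla p\|^2+2\mu\|D(u)\|^2\le|\gamma|\,|(\nabla_\Gamma p,u_\tau)_\Gamma|\le C_1|\gamma|\,\|\nabla p\|\,\|D(u)\|,
\]
where $C_1$ depends only on the configuration. Take $c_0=C_1^{-2}$.

(b) By (a) we may assume $\beta>0$. Put $g=u\cdot n$ and $h=(\gamma/\beta)\nabla_\Gamma p$, so that $|h|\le k|\nabla_\Gamma p|$. With $a(u,w)=\lambda(u,w)+2\mu(D(u),D(w))$, the eigenvalue equation reads
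\begin{align}
 a(u,w)+\beta(u_\tau+h,w_\tau)_\Gamma+(p,w\cdot n)_\Gamma&=0,&&w\in V,\label{eq:w1}\\
 \lambda(p,\psi)+k(\nabla p,\nabla\psi)&=(g,\psi)_\Gamma,&&\psi\in\rH^1_{\Gamma_1}(\Omega_p).\label{eq:w2}
\end{align}

\emph{Step 1: elimination of $\beta$.} Let $V_0=\{w\in V:w\cdot n=0\text{ on }\Gamma\}$. By the Lax--Milgram theorem there is $z\in V_0$ such that
\[
 L(w):=a(z,w)+\beta(z+h,w_\tau)_\Gamma=0\qquad\text{for all }w\in V_0 .
\]
The choice $w=z$ gives $\|z\|_\Gamma\le\|h\|_\Gamma$. Put $y=u-z$, and let $W$ be given by Lemma \ref{lem:shear} for $\bar\lambda$ and $g$. Since $y-W\in V_0$ and $W_\tau=0$, Green's formula shows that
\[
 L(y)=L(W)=a(z,W)=2\mu\,(z,(D(W)n)_\tau)_\Gamma .
\]
Taking $w=y$ in \eqref{eq:w1} and $\psi=p$ in \eqref{eq:w2}, we obtain
\begin{equation}\label{eq:en}
 \lambda\|y\|^2+2\mu\|D(y)\|^2+\beta\|y_\tau\|_\Gamma^2+\bar\lambda\|p\|^2+k\|\nabla p\|^2=-L(y).
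\end{equation}
The equation $\lambda p=k\Delta p$ implies $|\lambda|\|p\|^2\le C|\lambda|\|p\|_{\rH^{-1}}\|p\|_{\rH^1}\le Ck\|\nabla p\|^2$. Taking first the real part and then the modulus in \eqref{eq:en}, we therefore find
\[
 E^2:=|\lambda|\|y\|^2+\|y\|_{\rH^1}^2+k\|\nabla p\|^2\le C|L(y)| .
\]
As $g=y\cdot n$ and $\D y=0$, we have $|g|_{1/2}\le CE$ and $|g|_{-1/2}\le C\|y\|$. Lemma \ref{lem:shear} now yields
\begin{equation}\label{eq:E}
 E^2\le C(1+|\lambda|^{1/4})\,\|h\|_\Gamma\,E .
\end{equation}

\emph{Step 2: the tangential Darcy velocity.} Let $\varphi=kp$ and $\kappa=\lambda/k$. Then $\re\kappa\ge0$ and $\kappa(\varphi,\psi)+(\nabla\varphi,\nabla\psi)=(g,\psi)_\Gamma$. Hence $\|\varphi\|_{\rH^1}\le C|g|_{1/2}$, and $\varphi\in\rH^3$ by elliptic regularity. Let $Z$ be a smooth real vector field on $\overline\Omega_p$ which is tangent to $\Gamma$ and vanishes near $\Gamma_1$. Put $Z^*=-Z-\D Z$ and test with $\psi=Z^*Z\varphi$. Integration by parts along $Z$ produces no boundary terms, and the commutators of $Z$ and $Z^*$ with $\nabla$ are of first order. Thus
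\[
 \big|\kappa\|Z\varphi\|^2+\|\nabla Z\varphi\|^2\big|\le C\big(\|\varphi\|_{\rH^1}+|g|_{1/2}\big)\|Z\varphi\|_{\rH^1}.
\]
Consequently $\|Z\varphi\|_{\rH^1}+|\kappa|^{1/2}\|Z\varphi\|\le CE$. In addition, $\|Z\varphi\|\le Ck\|\nabla p\|\le Ck^{1/2}E$. By \eqref{eq:trace},
\[
 (1+|\lambda|^{1/2})\|Z\varphi\|_\Gamma^2\le C(1+|\lambda|^{1/2})\|Z\varphi\|\,\|Z\varphi\|_{\rH^1}\le Ck^{1/2}E^2 .
\]
Finitely many such fields span the tangent planes of $\Gamma$, so $(1+|\lambda|^{1/4})\|h\|_\Gamma\le Ck^{1/4}E$.

Inserting this into \eqref{eq:E} gives $E^2\le Ck^{1/4}E^2$, with $C$ independent of $k,\beta,\gamma,\lambda$. For small $k$ we conclude that $y=0$ and $p=0$. Then $h=0$, hence $z=0$ and $u=0$.
\end{proof}

\subsection{Unstable configurations}
We first construct a planar porous body on which the friction force exerted by a uniform stream $e_1$ points upstream.

\begin{lemma}\label{lem:plane}
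Let $\beta\ge0$ and $c\ne0$. There are smooth Jordan domains $K\Subset G\subset\R^2$, symmetric under $y_2\mapsto-y_2$, with the following property. Let $\nu$ be the outer unit normal and $\tau$ a unit tangent of $\partial G$, and let $\varphi$ be harmonic in $G\setminus\overline K$ with $\varphi=0$ on $\partial K$ and $\partial_\nu\varphi=-\nu_1$ on $\partial G$. Then
\[
 b:=\int_{\partial G}(\beta\tau_1+c\,\partial_\tau\varphi)\,\tau_1<0 .
\]
\end{lemma}

\begin{proof}
The function $\psi=\varphi+y_1$ is harmonic, equals $y_1$ on $\partial K$ and has zero normal derivative on $\partial G$. In terms of $\psi$,
\begin{equation}\label{eq:b}
 b=\int_{\partial G}\big((\beta-c)\tau_1^2-c\,\psi\,\partial_\tau\tau_1\big).
\end{equation}

Consider first the periodic channel $-1+\frac12\cos y_2<y_1<\epsilon g(y_2)$, where $g$ is smooth, even and $2\pi$-periodic. Let $\psi_\epsilon$ be the periodic harmonic function which equals $y_1$ on the left wall and has zero normal derivative on the right wall. The function $\psi_0$ does not depend on $g$, and we choose $g=\psi_0(0,\cdot)$. This $g$ is not constant. Otherwise $\psi_0$ would be constant by uniqueness for the Cauchy problem, contradicting its values on the left wall.

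After flattening the channel, $\psi_\epsilon$ depends continuously on $\epsilon$ in $\rH^1$. On the right wall $\tau_1=\epsilon g'(1+\epsilon^2g'^2)^{-1/2}$. The integral in \eqref{eq:b} over one period of that wall is therefore
\[
 b_{\rm per}=-c\epsilon\int_0^{2\pi}gg''+o(\epsilon)=c\epsilon\int_0^{2\pi}g'^2+o(\epsilon).
\]
Fix a small $\epsilon$ with $b_{\rm per}<0$ and $|\epsilon g|<1/4$.

For $N\in\mathbb N$ define $G$ and $K$ in the region $|y_2|\le2\pi N$ by
\[
 G:\ -3<y_1<\epsilon g(y_2),\qquad K:\ -2<y_1<-1+\tfrac12\cos y_2 .
\]
Close both sets smoothly and symmetrically by caps whose shape does not depend on $N$. Between the caps, $G\setminus\overline K$ consists of two channels. Let $\tilde\psi=\psi_\epsilon$ in the right one and $\tilde\psi=-2$ in the left one. Extend $\tilde\psi$ into the caps as a fixed $\rH^1$-function equal to $y_1$ on $\partial K$.

By symmetry, $\partial_2\psi_\epsilon=0$ for $y_2=\pm2\pi N$. So for $\zeta\in\rH^1$ vanishing on $\partial K$, only the caps contribute to $\int\nabla\tilde\psi\cdot\nabla\zeta$. Taking $\zeta=\psi-\tilde\psi$ gives $\|\nabla(\psi-\tilde\psi)\|_{\rL^2}\le C$. The Poincar\'e and trace inequalities, applied on each period and on the caps, yield $\|\psi-\tilde\psi\|_{\rL^2(\partial G)}\le C$ uniformly in $N$. Since $\|\partial_\tau\tau_1\|_{\rL^2(\partial G)}\le C\sqrt N$ and $\tau_1=0$ on the wall $y_1=-3$, we get $b=2Nb_{\rm per}+O(\sqrt N)$. This is negative for large $N$.
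\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Take $K$, $G$ and $b<0$ from Lemma \ref{lem:plane} with $c=\gamma/k$. All functions in this proof are real.

\emph{Step 1: a planar problem.} Fix a disc $B_{R_0}\Supset G$ centred at the origin, and put $U=B_{R_0}\setminus\overline G$. For $R>R_0^2$ let $\omega_p=G\setminus\overline K$ and $\omega_f=B_R\setminus\overline G$, and let $n=-\nu$ on $\partial G$. Let $V_R$ be the space of divergence free $u\in\rH^1(\omega_f)^2$ which vanish on $\partial B_R$, with $u_1$ even and $u_2$ odd in $y_2$. Set $V_R^0=\{u\in V_R:\int_Uu_1=0\}$.

For $\Lambda,\delta\in[0,1]$ and $u\in V_R$ define $\varphi_u\in\rH^1_{\partial K}(\omega_p)$ by
\begin{equation}\label{eq:phi}
 \int_{\omega_p}\Big(\frac\Lambda k\varphi_u\psi+\nabla\varphi_u\cdot\nabla\psi\Big)=\int_{\partial G}(u\cdot n)\psi,\qquad\psi\in\rH^1_{\partial K}(\omega_p),
\end{equation}
and put
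\begin{equation}\label{eq:Q}
 Q_{\Lambda,\delta}(u,w)=\int_{\omega_f}\big(\Lambda u\cdot w+2\mu D(u):D(w)\big)+\delta\int_{\partial G}\Big(\frac\delta k\varphi_u\,w\cdot n+(\beta u\cdot\tau+c\,\partial_\tau\varphi_u)\,w\cdot\tau\Big).
\end{equation}
The last integral is bounded by $C\|u\|_{\rH^1(U)}\|w\|_{\rH^1(U)}$, uniformly in $R,\Lambda,\delta$. The only rigid motions with the prescribed symmetry are the multiples of $e_1$. Korn's inequality on $U$ therefore provides $\delta_0>0$, independent of $R$, such that for $\delta\le\delta_0$
\begin{equation}\label{eq:coer}
 Q_{\Lambda,\delta}(u,u)\ge\mu\|D(u)\|_{\rL^2(\omega_f)}^2\qquad\text{if }u\in V_R^0,\text{ or if }u\in V_R\text{ and }\Lambda=1 .
\end{equation}

Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[\frac34,\infty)$. The field
\[
 z=(\partial_2,-\partial_1)\big(y_2\,\chi(\log|y|/\log R)\big)
\]
lies in $V_R$, equals $e_1$ on $U$, and satisfies $\|\nabla z\|_{\rL^2}^2\le C/\log R$. By \eqref{eq:coer} there is a unique $u\in z+V_R^0$ with $Q_{\Lambda,\delta}(u,w)=0$ for all $w\in V_R^0$. The function
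\[
 \mathcal D(\Lambda,\delta):=Q_{\Lambda,\delta}(u,z)=Q_{\Lambda,\delta}(u,u)
\]
is continuous. At each of its zeros we have $u\ne0$ and $Q_{\Lambda,\delta}(u,\cdot)=0$ on all of $V_R$.

Given $\delta_1\in(0,\delta_0]$, choose $R$ so large that $\|\nabla z\|_{\rL^2}\le\delta_1$. For $(\Lambda,\delta)=(0,\delta_1)$, testing with $u-z$ gives $\|D(u-z)\|_{\rL^2}\le C\delta_1$, and so $\|u-e_1\|_{\rH^1(U)}\le C\delta_1$. Moreover, $\varphi_z$ is then the function $\varphi$ of Lemma \ref{lem:plane}. Hence $\mathcal D(0,\delta_1)=\delta_1b+O(\delta_1^2)$. We fix a small $\delta_1$ and the corresponding $R$. In view of \eqref{eq:Q} and \eqref{eq:coer},
\begin{equation}\label{eq:signs}
 \mathcal D(0,\delta_1)<0,\qquad\mathcal D(1,\delta_1)>0,\qquad\mathcal D(0,0)>0 .
\end{equation}

\emph{Step 2: rotation about a distant axis.} For $\varrho>R$ and $0<\delta\le\delta_1$, let $\Omega_p$ and $\Omega_f$ consist of the points
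\[
 x=\delta\big((\varrho+y_1)\cos\vartheta,\ (\varrho+y_1)\sin\vartheta,\ y_2\big),\qquad\vartheta\in\R,
\]
with $y\in\omega_p$ and $y\in\omega_f$, respectively. This configuration is invariant under the compact group $\mathcal G$ generated by the rotations about the $x_3$-axis and the reflections in the coordinate planes. Let $J=1+y_1/\varrho$. We identify $u\in V_R$ with the swirl free field whose radial and axial components are $u_1/J$ and $u_2/J$. This is a bijection onto the $\mathcal G$-invariant elements of $V$.

Now substitute $\lambda=\Lambda/\delta^2$ and $p=\delta\varphi/k$ in
\begin{equation}\label{eq:weak}
 \lambda\langle v,\tilde v\rangle+\mathfrak a(v,\tilde v)=0,
\end{equation}
with invariant $v$ and $\tilde v$. Divide the Darcy part by $2\pi\varrho\delta^2$ and the fluid part by $2\pi\varrho\delta$. The result is \eqref{eq:phi} together with $Q_{\Lambda,\delta}(u,w)=0$, up to three changes: $u,w$ are replaced by $u/J,w/J$; all integrals carry the weight $J$; and the hoop strain adds the term $2\mu\varrho^{-2}\int_{\omega_f}J^{-3}u_1w_1$.

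As $\varrho\to\infty$, the modified forms converge in norm to $Q_{\Lambda,\delta}$ on the fixed space $V_R$, uniformly for $(\Lambda,\delta)\in[0,1]\times[0,\delta_1]$. For large $\varrho$, the associated function $\mathcal D^\varrho$ is thus well defined, is continuous and satisfies \eqref{eq:signs}. It has a zero $(\Lambda,\delta_1)$ with $0<\Lambda<1$, and a zero $(0,\delta_2)$ with $0<\delta_2<\delta_1$.

Each zero gives an invariant $v\ne0$ which satisfies \eqref{eq:weak} for all invariant $\tilde v$. Averaging over $\mathcal G$ extends \eqref{eq:weak} to all $\tilde v\in\rH^1_{\Gamma_1}(\Omega_p)\times V$. In particular, $\lambda\langle v,\tilde v\rangle=\langle v,\A^\sharp\tilde v\rangle$ for $\tilde v\in D(\A^\sharp)$. By Proposition \ref{prop:gen}, $v\in D(\A)$ and $\A v=\lambda v$. The first zero gives $\lambda>0$ and the second gives $\lambda=0$.
\end{proof}

\section{Strong well-posedness}

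\subsection{The critical scale}
Put $\theta=\frac3{2q}-\frac12$. Let $a=0$ if $q<3$, and $a=\frac12-\frac1{2q}$ if $q\ge3$. In both cases $-a<\theta<1$. Let $\mathcal K_T$ be the Banach space of continuous functions $v\colon(0,T)\to\rH^{1,\ell}\cap X_\ell$ with $\|v\|_{\mathcal K_T}=\sup_{0<t<T}N_v(t)<\infty$ and $N_v(t)\to0$ as $t\to0$.

\begin{lemma}\label{lem:bil}
Let $T\le1$, or let $\omega<0$ and $T\le\infty$. For $v,\tilde v\in\mathcal K_T$ and $t<T$, the integral
\[
 B(t)=B(v,\tilde v)(t)=\int_0^tS(t-s)\,e^{\omega s}F(v(s),\tilde v(s))\,ds
\]
converges in $X_q$, and
\[
 N_B(t)+\|B(t)\|_{\X^{2\theta}_{q,1}}\le C\|v\|_{\mathcal K_t}\|\tilde v\|_{\mathcal K_t}
\]
with $C$ independent of $t$ and $T$.
\end{lemma}

\begin{proof}
Normalize both norms on the right to $1$ and write $F(s)=F(v(s),\tilde v(s))$. We claim that
\begin{equation}\label{eq:key}
 \|S(\xi)F(s)\|_{X_q}\le Cs^{\theta-1}(1+\xi/s)^{-a},\qquad\xi>0,\ 0<s<t .
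\end{equation}
H\"older's inequality gives $\|F(s)\|_{X_q}\le Cs^{\theta-1}$. This settles the cases $q<3$ and $\xi\le s$. Let $q\ge3$ and $\xi>s$, and let $w$ be the velocity component of $S(\xi)'g$, where $\|g\|_{X_{q'}}=1$. Then
\[
 \langle S(\xi)F(s),g\rangle=\int_{\Omega_f}(u\cdot\nabla w)\cdot\tilde u-\int_\Gamma(u\cdot n)(\tilde u\cdot w).
\]
By \eqref{eq:smooth} for $\A^\sharp$ and \eqref{eq:trace}, we have $\|\nabla w\|_{\rL^{q'}}\le C\xi^{-1/2}$ and $\|w\|_{\rL^{q'}(\Gamma)}\le C\xi^{-a}$. Since $\ell=m=2q$, we also have
\[
 \|u\|_{\rL^{2q}}\|\tilde u\|_{\rL^{2q}}\le s^{\theta-1/2},\qquad\|u\|_{\rL^{2q}(\Gamma)}\|\tilde u\|_{\rL^{2q}(\Gamma)}\le Cs^{\theta-1+a}.
\]
The pairing is thus at most $Cs^{\theta-1}((s/\xi)^{1/2}+(s/\xi)^a)$. As $a<1/2$, this proves \eqref{eq:key}.

Convergence of the integral follows from $\theta+a>0$. Writing $S(t-s)=S(\frac{t-s}2)^2$ and combining \eqref{eq:smooth} with \eqref{eq:key}, we get
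\[
 N_B(t)\le C\int_0^1\Big((1-x)^{-\frac3{2\ell}}+(1-x)^{-\frac12-\frac3{2m}}\Big)x^{\theta+a-1}\,dx<\infty .
\]
In the same way, now with $x=\xi/t$,
\[
 \xi^{1-\theta}\|(\A-\omega)S(\xi)B(t)\|_{X_q}\le\frac{C\xi^{1-\theta}}{(\xi+t)^a}\int_0^t\frac{s^{\theta+a-1}}{\xi+t-s}\,ds\le\frac{Cx^{1-\theta}\log(2+1/x)}{(1+x)^{1+a}} .
\]
The right-hand side is integrable with respect to $dx/x$, because $-a<\theta<1$. Now apply \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After replacing $v$ by $e^{-\omega t}v$, the integral form of \eqref{eq:acp} is
\begin{equation}\label{eq:mild}
 v=S(\cdot)v_0+B(v,v).
\end{equation}
The formula $S(t)v_0=-\int_t^\infty(\A-\omega)S(\xi)v_0\,d\xi$, together with \eqref{eq:smooth} and \eqref{eq:norm}, gives
\[
 N_{S(\cdot)v_0}(t)\le C\|v_0\|_{\X^{2\theta}_{q,\infty}}.
\]
The left-hand side tends to $0$ with $t$ if $v_0\in D(\A)$. Since $r<\infty$, it does so for all $v_0\in\X^{2\theta}_{q,r}$ by density.

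For $v,\tilde v\in\mathcal K_T$, the function $F(v,\tilde v)$ is bounded in $X_q$ away from $t=0$. By maximal regularity, $B(v,\tilde v)$ lies in $\rH^{1,\rho}(X_q)\cap\rL^\rho(D(\A))$ on bounded intervals away from $0$, for every $\rho$. Taking $\rho$ large, we see that it is continuous for $t>0$ with values in $\rH^{1,\ell}$ and in $\X^{2\theta}_{q,1}$. By Lemma \ref{lem:bil}, $B$ is a bounded bilinear map on $\mathcal K_T$, and $B(v,\tilde v)(t)\to0$ in $\X^{2\theta}_{q,1}$ as $t\to0$.

Whenever $\|S(\cdot)v_0\|_{\mathcal K_T}$ is small, the contraction principle yields a solution of \eqref{eq:mild} with $\|v\|_{\mathcal K_T}\le2\|S(\cdot)v_0\|_{\mathcal K_T}$. This applies for small $T$ in case (i), and for $T=\infty$ in case (ii). The semigroup $S$ is bounded and strongly continuous on $\X^{2\theta}_{q,r}$. So $v$ has the stated regularity, and
\[
 \|v(t)\|_{\X^{2\theta}_{q,r}}\le C\|v_0\|_{\X^{2\theta}_{q,r}}+C\|v_0\|^2_{\X^{2\theta}_{q,\infty}}.
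\]
Undoing the substitution gives the estimate in (ii).

Conversely, any solution in the class of (i) belongs to $\mathcal K_T$. It satisfies \eqref{eq:mild}, as one sees by letting $\delta\to0$ in Duhamel's formula on $(\delta,t)$. Two such solutions obey
\[
 \|v-\tilde v\|_{\mathcal K_t}\le C(\|v\|_{\mathcal K_t}+\|\tilde v\|_{\mathcal K_t})\|v-\tilde v\|_{\mathcal K_t},
\]
so they agree for small $t$. Both are continuous in $\rH^{1,\ell}$ for $t>0$, and hence the argument can be restarted at any positive time up to which they agree. This proves uniqueness.
\end{proof}

\subsection{Forces and the global statement}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1: existence and uniqueness.} The hypotheses say that $1/r<\eta\le1$. Maximal regularity carries over to the weighted spaces, with trace space $(X_q,D(\A))_{\eta-1/r,r}$, see \cite[Chapter 3]{PS}. By Proposition \ref{prop:int} this space is $\X^{3/q-1}_{q,r}$.

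Let $\mathcal Z_T=\rL^{2r}_{(1+\eta)/2}(0,T;\rH^{1,\ell}\cap X_\ell)$. H\"older's inequality gives $\|F(v,\tilde v)\|_{\E_0(T)}\le C\|v\|_{\mathcal Z_T}\|\tilde v\|_{\mathcal Z_T}$. From
\[
 \big(\rB^{3/q-1}_{q,r},\rH^{2,q}\big)_{1/2,1}=\rB^{1/2+3/(2q)}_{q,1}\hookrightarrow\rH^{1,\ell}
\]
we obtain $\|v\|^2_{\rH^{1,\ell}}\le C\|v\|_{\rB^{3/q-1}_{q,r}}\|v\|_{\rH^{2,q}}$, and therefore $\E_1(T)\hookrightarrow\mathcal Z_T$. Extending right-hand sides by zero, we see that
\[
 (v,\tilde v)\mapsto\int_0^te^{(t-s)\A}F(v,\tilde v)(s)\,ds
\]
is bounded on $\mathcal Z_T$ uniformly for $T\le1$, and also for $T=\infty$ if $s(\A)<0$. The solution of the linear problem with data $(v_0,f)$ is small in $\mathcal Z_T$ if $T$ is small. It is small in $\mathcal Z_\infty$ if $s(\A)<0$ and the data are small. The contraction principle gives a solution, which lies in $\E_1(T)$ by maximal regularity. The same bilinear estimate on consecutive short intervals gives uniqueness in $\E_1(T)$ for every $T$. This proves (i), and shows that $s(\A)<0$ implies (G).

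For the converse, by uniqueness it suffices to find solutions with arbitrarily small data which lie in $\E_1(T)$ for all $T<\infty$ but not in $\E_1(\infty)$. Choose an eigenvalue $\lambda$ with $\re\lambda=s(\A)$ and an eigenfunction $\phi$ with $\re\phi\ne0$. Put $v_*(t)=\re(e^{\lambda t}\phi)$.

\emph{Step 2: the case $s(\A)=0$.} Here $v_*$ is constant or periodic. The function $\chi(t)=(1+t)^{\eta-1-1/r}$ is not in $\rL^r_\eta(\R_+)$, whereas $\chi'$ and $\chi^2$ are. Hence $v=\varepsilon\chi v_*$ is not in $\E_1(\infty)$. It solves \eqref{eq:acp} with
\[
 v_0=\varepsilon v_*(0),\qquad f=\varepsilon\chi'v_*-\varepsilon^2\chi^2F(v_*,v_*),
\]
and these data have norm $O(\varepsilon)$. So (G) fails.

\emph{Step 3: the case $\omega_0:=s(\A)>0$.} Following the Lyapunov--Perron method, consider
\[
 w(t)=\int_{-\infty}^te^{(t-s)\A}F(v_*+w,v_*+w)(s)\,ds,\qquad t\le-t_0 .
\]
Apply \eqref{eq:smooth} with $\omega=\frac32\omega_0$. For large $t_0$, the right-hand side is a contraction on a fixed ball for the norm $\sup_te^{-2\omega_0t}\|w(t)\|_{\rH^{1,\ell}}$. Thus $U=v_*+w$ is a nonzero strong solution of the unforced equation, and $\|U(t)\|_{\rH^{1,\ell}}=O(e^{\omega_0t})$ as $t\to-\infty$. Duhamel's formula on $(t-1,t)$ gives the same decay in $\X^{3/q-1}_{q,r}$.

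Suppose that (G) holds. Then $U$ extends to a solution on $\R$, and both $t^{1-\eta}U$ and $t^{1-\eta}F(U,U)$ belong to $\rL^r(1,\infty;X_q)$. Let $\chi$ be the piecewise linear cut-off which equals $1$ on $[-L,M]$ and $0$ outside $[-L-1,M+1]$. Then $\chi U$ solves the equation with the force
\[
 \chi'U+(\chi-\chi^2)F(U,U),
\]
which is supported in two intervals of length one. Translate $\chi U$ so that the time $-L-1$ becomes a given time $T_j\ge1$. On the first interval, the force has $\E_0$-norm at most $C(T_j+1)^{1-\eta}e^{-\omega_0L}$. For fixed $T_j$ and $L$, its norm on the second interval tends to $0$ as $M\to\infty$.

Choosing first $L\ge j$ and then $M\ge j$ large, we obtain inductively solutions $v_j$, $j\ge1$, with consecutive disjoint supports and with forces of norm at most $2^{-j}\varepsilon$. Their sum $v$ solves \eqref{eq:acp} with $v_0=0$ and $\|f\|_{\E_0(\infty)}\le\varepsilon$, and lies in $\E_1(T)$ for all finite $T$. However, $v$ contains infinitely many disjoint translates of one nonzero piece of $U$, so $v\notin\E_1(\infty)$. For small $\varepsilon$ this contradicts (G).
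\end{proof}

\begin{remark}
The solution $U$ in Step 3 is constructed without assuming (G), and it tends to $0$ as $t\to-\infty$. In the first configuration of Theorem \ref{thm:D}, the state of rest is therefore also Lyapunov unstable for the unforced nonlinear system.
\end{remark}

\end{document}
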